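\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\tr{\operatorname{tr}}
\def\Im{\operatorname{Im}}
\def\ab{\mathrm{ab}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\H{\mathbb{H}}
\def\D{\mathbb{D}}
\def\Pr{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\eps{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}[1]{\widetilde{#1}}

\title[The Frey--Mazur conjecture in abelian towers]{The Frey--Mazur conjecture in abelian towers of geometric function fields}
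\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the function field of a complex curve of genus $g$, and let $L$ be an extension of degree $n$ of the maximal abelian extension of $K$ unramified outside $s$ places. We prove that a non-isotrivial elliptic curve over $L$ is determined up to isogeny by its $p$-torsion, for all primes $p$ beyond a bound depending only on $g$, $s$ and $n$. The case $g=s=0$ is the theorem of Bakker and Tsimerman. In general $L$ has infinite degree over $K$ and contains function fields of unbounded gonality. The proof studies Brownian motion on the base of a pair of elliptic curves with isomorphic $p$-torsion.
\end{abstract}
\maketitle

\section{Introduction}

The Frey--Mazur conjecture, which goes back to a question in \cite{mazur}, predicts that two elliptic curves over $\Q$ with isomorphic $p$-torsion are isogenous once $p$ exceeds an absolute constant. Its strong form allows any number field, with a constant depending on the degree. Bakker and Tsimerman \cite{BT} proved the analogous statement for non-isotrivial elliptic curves over complex function fields, where gonality plays the role of the degree. In geometric terms, they showed that for large $p$ the surface $Z(p)$ of $p$-congruent pairs has no curves of small gonality other than Hecke curves.

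Sajadi \cite{sajadi} has since treated semistable elliptic curves in every characteristic, over bases of bounded genus. Her work builds on the uniform torsion bounds of Looper and Yap \cite{LY} (see also \cite{GG}). Over number fields of bounded degree, Turcas \cite{turcas} has deduced Serre's uniformity from the Bombieri--Lang conjecture, and he reports that a proof of the latter has been announced. All of these results bound the size of the field. Dolce and Tropeano \cite{DT}, on the other hand, have extended the Lang--N\'eron and Mordell theorems to an infinite extension of a function field, namely the maximal abelian extension unramified outside a finite set.

We show that the Frey--Mazur conjecture holds over this infinite extension too. The elliptic curves may be defined at any layer of the tower and may have any bad reduction.

\begin{theorem}\label{main}
For every $n\geq1$ there is $M_n$ with the following property. Let
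\[B\longrightarrow B_1\longrightarrow B_0\]
be finite maps of smooth connected projective complex curves. Assume that $B\to B_1$ has degree at most $n$, and that $B_1\to B_0$ is an abelian Galois cover unramified outside a set $S\subset B_0$ with $g(B_0)+|S|\leq n$. Let $\mathcal E_1,\mathcal E_2$ be elliptic curves over a dense Zariski open subset of $B$, not both isotrivial. If $\mathcal E_1[p]\cong\mathcal E_2[p]$ as local systems for a prime $p>M_n$, then $\mathcal E_1$ and $\mathcal E_2$ are isogenous.
\end{theorem}

Neither the degree of $B_1\to B_0$ nor the ramification of $B\to B_1$ is restricted. In the language of Galois representations the result reads as follows.

\begin{theorem}\label{main2}
Let $k$ be algebraically closed of characteristic $0$, let $K$ be the function field of a curve of genus $g$ over $k$, and let $S$ be a set of places with $g+|S|\leq n$. Let $K_S^{\ab}$ be the maximal abelian extension of $K$ unramified outside $S$, and let $[L:K_S^{\ab}]\leq n$. For every prime $p>M_n$, the Galois module $E[p]$ determines a non-isotrivial elliptic curve $E/L$ up to $L$-isogeny.
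\end{theorem}

Taking $B_1=B_0=\mathbb P^1$ recovers the main theorem of \cite{BT}. Taking $B_0=\mathbb P^1$ and $|S|=3$ gives one constant for all the Fermat curves, although the Fermat curve of degree $e\geq2$ has gonality $e-1$. The word ``abelian'' cannot be deleted (Remark \ref{sharp}).

Both theorems rest on a geometric statement with no hypothesis on the base. It says that a non-Hecke curve on $Z(p)$ has no short loops at most of its points, in the manner of Benjamini--Schramm convergence \cite{BS}.

\begin{theorem}[see Theorem \ref{thick}]\label{geometric}
Fix $R,\eps>0$ and let $p$ be sufficiently large. Let $\mathcal E_1,\mathcal E_2$ be non-isogenous elliptic curves over any smooth complex algebraic curve $U$, with $\mathcal E_1[p]\cong\mathcal E_2[p]$. Assume that the $j$-maps satisfy $\deg j_1\geq\max(1,\deg j_2)$, and give $U$ the hyperbolic area pulled back by $j_1$. Then for $x$ outside a proportion $\eps$ of $U$, every loop at $x$ that moves both period points by at most $R$ has monodromy $\pm1$ on $\mathcal E_1$.
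\end{theorem}

To deduce Theorem \ref{main} we run Brownian motion on $B$. The period point of $\mathcal E_1$ then performs Brownian motion in the hyperbolic plane, so it escapes in a random direction. By Theorem \ref{geometric}, its position after a bounded time is usually determined by the endpoint of the path in $B$. We contradict this in one of two ways. If the path stays over a disk or annulus of $B_0$, it stays in a region of $B$ that has at most $n$ sheets over the plane, and such a region has too little room for all the directions. Otherwise the path keeps returning to the preimage of a fixed disk in $B_0$. We then permute its excursions from that disk. This changes the direction of escape, but it preserves the endpoint in $B_1$, because $B_1\to B_0$ is abelian.

We have not been able to remove the dependence on $S$, which would give the conjecture over the full maximal abelian extension of $K$. The proof does not treat number fields or abelian varieties of higher dimension, and we do not compute $M_n$.

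\subsection{Outline of the paper}
Section \ref{modular} introduces congruent pairs and their thick points, and Section \ref{hyper} collects the facts we need about Brownian motion. Section \ref{repulsion} shows that noncommuting short loops occur only near Hecke curves and their antiholomorphic counterparts. Section \ref{volume} bounds the area of that region and proves Theorem \ref{geometric}. Section \ref{crossing} carries out the two arguments just described, and Section \ref{proof} combines them.

\subsection{Acknowledgements}
The following ideas are borrowed. Turning a congruence between small matrices into an equality is the principle behind \cite{BuSa} and the repulsion results of \cite{BT}. Lemma \ref{relative} is a variant of the relative volume estimate of \cite[\S5]{BT}, which builds on Hwang and To \cite{HT}. Proposition \ref{planar} adapts Korevaar's eigenvalue bound \cite{korevaar}, in the form given by Grigor'yan, Netrusov and Yau \cite{GNY}. Proposition \ref{exchange} is modeled on the Hewitt--Savage law \cite{HS} and on the Liouville theorem of Lyons and Sullivan for abelian covers \cite{LS}. The main theorem of \cite{BT} is not used.

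\subsection{Notation and conventions}
Hyperbolic metrics have curvature $-1$. We write $d$ for the distance in the upper half-plane $\H$ or the disk $\D$. A real matrix $M$ of positive determinant acts on $\H$ as usual, and one of negative determinant acts by $z\mapsto M\bar z$. In both cases we write $M\cdot z$ for this isometry. Brownian motion has generator $\frac12\Delta$. Throughout, $p\geq7$ is prime. The phrase ``for all sufficiently large $p$'' refers to a bound that depends only on the numerical parameters in the statement, never on the curves.

\section{Modular curves}\label{modular}

\subsection{The two metrics}
Let $Y(p)=\Gamma(p)\backslash\H$ and let $X(p)$ be its smooth compactification. Each has its own complete hyperbolic metric, and we denote the area measures by $\omega_Y$ and $\omega_X$. The Schwarz lemma and the Gauss--Bonnet formula give
\begin{equation}\label{areas}
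\omega_X\leq\omega_Y,\qquad \int\omega_X=\Bigl(1-\frac6p\Bigr)\int\omega_Y.
\end{equation}
We use one further fact: \emph{the injectivity radius of $X(p)$ tends to infinity with $p$} (\cite[\S3.2]{BT}; see also \cite{brooks}).

\subsection{Congruent pairs}
Let $B$ be a compact connected Riemann surface and $U\subset B$ the complement of a finite set. A \emph{congruent pair} consists of elliptic curves $\mathcal E_1,\mathcal E_2$ over $U$ with $\mathcal E_1[p]\cong\mathcal E_2[p]$ that are \emph{not isogenous} and satisfy $\deg j_1\geq\max(1,\deg j_2)$. We fix such a pair until the end of Section \ref{crossing}.

Oriented bases of homology over the universal cover $\tilde U$ give period maps and monodromy representations
\[\tau_i:\tilde U\to\H,\qquad \rho_i:\pi_1(U)\to\SL_2(\Z),\qquad \tau_i(\gamma\tilde x)=\rho_i(\gamma)\cdot\tau_i(\tilde x).\]
The congruence provides $\phi\in\GL_2(\F_p)$ such that $(\rho_1,\rho_2)$ takes values in
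\[\Gamma_\phi=\{(\gamma_1,\gamma_2)\in\SL_2(\Z)^2\mid \gamma_2\phi\equiv\phi\gamma_1\bmod p\}.\]
Let $\mathcal M_\phi$ be the set of integer matrices whose reduction lies in $\F_p^\times\phi$.

\begin{lemma}\label{nothecke}
There is no $M\in\mathcal M_\phi$ with $\tau_2=M\cdot\tau_1$ identically.
\end{lemma}

\begin{proof}
Suppose there is one. As $\tau_1$ is nonconstant, $\det M>0$ and $\rho_2(\gamma)M=\pm M\rho_1(\gamma)$ for every $\gamma$. Reduction modulo $p$ shows that the sign is always $+$. Thus $M$ identifies the rational variations of Hodge structure of $\mathcal E_1$ and $\mathcal E_2$, which are therefore isogenous \cite[4.4.3]{deligne}.
\end{proof}

The hyperbolic area pulled back by $\tau_i$ descends to a measure $\omega_i$ on $B$, of mass $\frac\pi3\deg j_i$. In particular $\omega_2(B)\leq\omega_1(B)$. We write $\Pr=\omega_1/\omega_1(B)$. After shrinking $U$ we assume that $\tau_1$ has no critical points, so that $U$ carries an incomplete hyperbolic metric with area $\omega_1$.

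\subsection{Thick points and Hecke neighborhoods}
For $\tilde x\in\tilde U$ put
\[\Lambda_R(\tilde x)=\{(\gamma_1,\gamma_2)\in\Gamma_\phi\mid d(\tau_i(\tilde x),\gamma_i\cdot\tau_i(\tilde x))\leq R\text{ for }i=1,2\}.\]

\begin{definition*}
Let $\tilde x$ be a lift of $x\in U$.
\begin{enumerate}
\item[(a)] The point $x$ is \emph{$R$-thick} if $\gamma_1=\pm1$ for all $(\gamma_1,\gamma_2)\in\Lambda_R(\tilde x)$.
\item[(b)] The point $x$ belongs to the set $H_R$ if some $M\in\mathcal M_\phi$ satisfies $|\det M|\leq R$ and $d(M\cdot\tau_1(\tilde x),\tau_2(\tilde x))\leq R$.
\item[(c)] A path in $U$ from $x$ is \emph{$R$-bounded} if along its lift from $\tilde x$ each $\tau_i$ stays at distance less than $R$ from $\tau_i(\tilde x)$.
\end{enumerate}
\end{definition*}

None of these notions depends on the lift or on the bases of homology.

\begin{lemma}\label{endpoint}
Let $x$ be $2R$-thick. If two $R$-bounded paths from $x$ have the same endpoint, then $\tau_1$ takes the same value at the endpoints of their lifts from $\tilde x$.
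\end{lemma}

\begin{proof}
The lifts end at $\tilde y$ and $\gamma\tilde y$ for some $\gamma\in\pi_1(U)$. By the triangle inequality $(\rho_1(\gamma),\rho_2(\gamma))\in\Lambda_{2R}(\tilde x)$, so $\rho_1(\gamma)=\pm1$.
\end{proof}

\section{Hyperbolic properties of Brownian paths}\label{hyper}

Let $\xi_t$ be Brownian motion on $U$ for the metric pulled back by $\tau_1$. It is a time change of Brownian motion on the compact surface $B$, which is recurrent and avoids finite sets. Hence $\xi_t$ is defined for all $t\geq0$, and it is reversible with stationary distribution $\Pr$. We write $\Pr_x$ for its law when started at $x$, and also use $\Pr$ and $\Ex$ for the stationary process.

If $\tilde\xi_t$ is a lift to $\tilde U$, then $z_t=\tau_1(\tilde\xi_t)$ is Brownian motion on $\H$. We recall two standard properties.
\begin{enumerate}
\item[(H1)] For $t\geq1$ the density of $z_t$ with respect to hyperbolic area is at most $C_0e^{-t/8}$, where $C_0$ is absolute.
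\item[(H2)] In the disk model $z_t$ converges almost surely to a point $z_\infty\in\partial\D$, whose law is the harmonic measure of $z_0$.
\end{enumerate}

\begin{lemma}\label{bounded}
For all $t,\eps>0$ there is $R=R(t,\eps)$ such that the path $\xi[0,t]$ is $R$-bounded with $\Pr$-probability greater than $1-\eps$.
\end{lemma}

\begin{proof}
By conformal invariance, $\tau_i(\tilde\xi_s)$ for $0\leq s\leq t$ is a hyperbolic Brownian path of duration $T_i=\int_0^t(d\omega_i/d\omega_1)(\xi_s)\,ds$. Stationarity gives $\Ex T_i=t\,\omega_i(B)/\omega_1(B)\leq t$, so $T_i\leq4t/\eps$ outside an event of probability $\eps/4$. Choose $R$ so that hyperbolic Brownian motion reaches distance $R$ by time $4t/\eps$ with probability less than $\eps/4$.
\end{proof}

\section{Repulsion results}\label{repulsion}

Away from the sets $H_{R'}$, noncommuting elements of $\Gamma_\phi$ cannot be short at the same point.

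\begin{prop}\label{repel}
For every $R$ there is $R'$ such that the following holds for all sufficiently large $p$. If $\Lambda_R(\tilde x)$ contains $(\gamma_1,\gamma_2)$ and $(\delta_1,\delta_2)$ with $\gamma_1\delta_1\neq\delta_1\gamma_1$, then $x\in H_{R'}$.
\end{prop}

\begin{proof}
Two elements of $\SL_2$ over an algebraically closed field have a common eigenline if and only if their commutator has trace $2$. Two elements of $\SL_2(\Z)$ with a common complex eigenline commute. Indeed, if the line is rational they are simultaneously unipotent up to sign, and otherwise its Galois conjugate is a second common eigenline. Hence $\tr[\gamma_1,\delta_1]\neq2$.

Each of $\gamma_i,\delta_i,\gamma_i\delta_i,[\gamma_i,\delta_i]$ moves $\tau_i(\tilde x)$ by at most $4R$, so its trace has absolute value at most $2\cosh 2R$. The traces for $i=1$ and $i=2$ are congruent modulo $p$, and thus equal when $p>4\cosh2R$. The two pairs are then absolutely irreducible with the same character. They are conjugate over $\C$, and hence over $\Q$, since the intertwining equations are linear. So there is a nonsingular integer matrix $M$ with $M\gamma_1=\gamma_2M$ and $M\delta_1=\delta_2M$.

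Choose the bases of homology so that both $\tau_i(\tilde x)$ lie in the standard fundamental domain. One of $\gamma_i,\delta_i$ is not upper triangular, and it sends $\tau_i(\tilde x)$ to a point with imaginary part at most $1/\Im\tau_i(\tilde x)$. It follows that $\Im\tau_i(\tilde x)\leq e^{R/2}$. The two period points therefore lie in a compact set depending only on $R$, and the four matrices lie in a finite set depending only on $R$. We fix one $M$ for each possible quadruple. This bounds $|\det M|$ and $d(M\cdot\tau_1(\tilde x),\tau_2(\tilde x))$ by some $R'$.

For large $p$, neither $\det M$ nor $\tr[\gamma_1,\delta_1]-2$ is divisible by $p$. Then $\phi^{-1}M$ is invertible modulo $p$ and commutes with an absolutely irreducible pair. It is a scalar by Schur's lemma, so $M\in\mathcal M_\phi$.
\end{proof}

\section{Volume estimates}\label{volume}

\subsection{Relative volume estimates}

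\begin{lemma}\label{relative}
For all $R,\eps>0$ there is $\varrho$ with the following property. Let $X$ be a compact hyperbolic surface of injectivity radius at least $\varrho$, and let $C$ be a compact connected Riemann surface. Let $f_1,f_2:C\to X$ be distinct maps, with $f_1$ holomorphic or antiholomorphic and $f_2$ holomorphic. If $\nu$ is the sum of the two pulled back area measures and $D=d_X(f_1,f_2)$, then
\[\nu(D\leq R)\leq\eps\,\nu(C).\]
\end{lemma}

\begin{proof}
On the open set $\{D<\varrho\}$ we can locally lift $f_1,f_2$ to maps $z,w$ into $\D$ with $d(z,w)=D$. We have
\[\sinh^2\frac D2=\frac{|z-w|^2}{(1-|z|^2)(1-|w|^2)},\qquad
\cosh^2\frac D2=\frac{|1-\bar zw|^2}{(1-|z|^2)(1-|w|^2)}.\]
Put $u=\log\sinh(D/2)$ if $f_1$ is holomorphic and $u=\log\cosh(D/2)$ otherwise. The function $z-w$, respectively $1-\bar zw$, is holomorphic and not identically zero. Hence $\Delta u\geq\frac12\nu$ as measures. We also have $|\nabla D|^2\leq2\nu$, which gives $|\nabla u|^2\leq\nu$ wherever $u\geq0$.

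Let $s\geq0$ satisfy $s+1<\log\sinh(\varrho/2)$. The function $\chi=\min(1,\max(0,s+1-u))$ is Lipschitz with compact support in $\{D<\varrho\}$. Integration by parts yields
\[\tfrac12\nu(u\leq s)\leq\int\chi\,\Delta u=\int_{s<u<s+1}|\nabla u|^2\leq\nu(s<u\leq s+1).\]
Thus $\nu(u\leq s+1)\geq\frac32\nu(u\leq s)$. Since $\{D\leq R\}\subset\{u\leq R/2\}$, the lemma follows by iterating from $s=R/2$.
\end{proof}

\subsection{Volume near Hecke curves}

\begin{prop}\label{hecke}
For all $R,\eps>0$ and all sufficiently large $p$, we have $\Pr(H_R)<\eps$.
\end{prop}

\begin{proof}
It suffices to treat the subset $H\subset H_R$ defined by the matrices $M\in\mathcal M_\phi$ of a given determinant $m\neq0$. Let $C\to B$ be the compactified cover corresponding to $\rho_1^{-1}(\Gamma(p|m|))$, and let $I$ be its degree. On this subgroup both $M\rho_1M^{-1}$ and $\rho_2$ take values in $\Gamma(p)$. So $M\cdot\tau_1$ and $\tau_2$ induce maps to $Y(p)$, which extend by Picard's theorem to
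\[f_M,f_2:C\to X(p).\]
If $f_M=f_2$, then $\tau_2=\gamma M\cdot\tau_1$ for a single $\gamma\in\Gamma(p)$, by countability and the identity theorem. Lemma \ref{nothecke} excludes this.

If $M$ and $\gamma M$ both lie in $\mathcal M_\phi$, with $\gamma\in\SL_2(\Z)$, then $\gamma\equiv\pm1\bmod p$ and $f_{\gamma M}=f_M$. There are therefore at most $\sigma_1(|m|)$ different maps $f_M$, where $\sigma_1$ is the sum of divisors. The sets $\{d_X(f_M,f_2)\leq R\}$ cover the preimage of $H$ in $C$.

Now $f_M^*\omega_Y$ is the pullback of $\omega_1$, of mass $I\omega_1(B)$. By \eqref{areas} it exceeds $f_M^*\omega_X$ by a positive measure of mass $\frac6pI\omega_1(B)$. The measure $f_M^*\omega_X+f_2^*\omega_X$ has mass at most $2I\omega_1(B)$. As the injectivity radius of $X(p)$ tends to infinity, Lemma \ref{relative} shows that for any $\eps'>0$ and all sufficiently large $p$,
\[\Pr(H)\leq\sigma_1(|m|)\,(2\eps'+6/p).\qedhere\]
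\end{proof}

\subsection{Volume of the thin part}

\begin{theorem}\label{thick}
For all $R,\eps>0$ and all sufficiently large $p$, the points of $U$ that are not $R$-thick have $\Pr$-measure less than $\eps$.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the part of the standard fundamental domain where $\Im z\leq Y$. The points $x$ with $\tau_1(\tilde x)\notin\SL_2(\Z)\mathcal F$ have measure $3/(\pi Y)$, and we take $Y\geq1$ so that this is less than $\eps/2$. Let $\Sigma$ be the set of remaining points that are not $R$-thick. For $x\in\Sigma$ choose $(\gamma_1,\gamma_2)\in\Lambda_R(\tilde x)$ with $\gamma_1\neq\pm1$, and set
\[N(\gamma_1)=\{z\in\H\mid d(z,\delta\cdot z)\leq R\text{ for some }\delta\in\SL_2(\Z)\setminus\{\pm1\}\text{ commuting with }\gamma_1\}.\]
The centralizer of $\gamma_1$ is cyclic modulo $\pm1$. So $N(\gamma_1)$ is a disk, a horoball or a bounded neighborhood of a geodesic, and its closure has at most two points on the boundary of $\H$. By (H2),
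\[\Pr_x(z_t\in N(\gamma_1))\to0\qquad(t\to\infty).\]
The rate depends only on $R$ and $Y$. Indeed, after conjugation we have $z_0\in\mathcal F$ and only finitely many $\gamma_1$ can occur, and the parabolic Harnack inequality gives uniformity in $z_0$. Put $\eps'=\eps^2/12$ and fix $t$ so that this probability is less than $\eps'$. Let $R_1=R(t,\eps')$ be given by Lemma \ref{bounded}.

Suppose that $\xi_0,\xi_t\in\Sigma$ and that $\xi[0,t]$ is $R_1$-bounded. Then there is
\[(\delta_1,\delta_2)\in\Lambda_R(\tilde\xi_t)\subset\Lambda_{R+2R_1}(\tilde\xi_0),\qquad\delta_1\neq\pm1.\]
If $\delta_1$ commutes with the element $\gamma_1$ chosen at $\xi_0$, then $z_t\in N(\gamma_1)$. If not, Proposition \ref{repel} gives $\xi_0\in H_{R'}$, with $R'$ depending only on $R+2R_1$. By Proposition \ref{hecke} we conclude that $\Pr(\xi_0,\xi_t\in\Sigma)<3\eps'$ for large $p$. On the other hand, reversibility and the Cauchy--Schwarz inequality give
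\[\Pr(\xi_0,\xi_t\in\Sigma)=\int\Pr_x(\xi_{t/2}\in\Sigma)^2\,d\Pr(x)\geq\Pr(\Sigma)^2.\]
Hence $\Pr(\Sigma)<\eps/2$.
\end{proof}

\section{Crossing estimates}\label{crossing}

\subsection{Paths in planar regions}
For an annulus $A=\{r\leq|z-z_0|<r'\}$ in $\C$, where $r\geq0$, put $2A=\{r/2\leq|z-z_0|<2r'\}$. We use the following case of \cite[Theorem 1.1]{GNY}.

\begin{theorem}[Grigor'yan--Netrusov--Yau]\label{annuli}
There is an absolute constant $0<c\leq1$ such that for every finite non-atomic Borel measure $\nu$ on $\C$ and every $k\geq1$, there are annuli $A_1,\dots,A_k$ with $\nu(A_i)\geq c\,\nu(\C)/k$ and with the $2A_i$ pairwise disjoint.
\end{theorem}

Call an open set $\Omega\subset U$ \emph{$n$-planar} if each of its components carries a holomorphic function that takes every value at most $n$ times.

\begin{prop}\label{planar}
For all $n\geq1$ and $\eta>0$ there is $t$ such that, for all sufficiently large $p$ and every $n$-planar $\Omega$,
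\[\Pr(\xi[0,t]\subset\Omega)<\eta.\]
\end{prop}

\begin{proof}
Let $t\geq1$, and suppose that the probability is at least $\eta$. The measure $d\nu(x)=\Pr_x(\xi[0,t]\subset\Omega)\,d\omega_1(x)$ then has mass at least $\eta\,\omega_1(B)$. For a bounded function $\chi$ on $\Omega$ of finite energy we have
\begin{equation}\label{energy}
\int_\Omega\Ex_x\bigl[(\chi(\xi_t)-\chi(x))^2;\ \xi[0,t]\subset\Omega\bigr]\,d\omega_1(x)\leq t\int_\Omega|\nabla\chi|^2.
\end{equation}
To see this, recall that the Dirichlet heat semigroup of $\Omega$ is dominated by the Neumann semigroup $P_t$ (see \cite[Chapter 4]{ouhabaz}). The left side is thus at most $2\langle\chi,(1-P_t)\chi\rangle$, and \eqref{energy} follows from the spectral theorem.

Put $a=12\pi nt/c$. We construct disjoint sets $F_i\subset\Omega$ and numbers $b_i\leq a$ such that
\begin{equation}\label{pieces}
\int_{F_i}\Pr_x(\xi_t\in F_i)\,d\omega_1(x)\geq b_i,\qquad\sum_ib_i\geq\frac c4\,\nu(\Omega).
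\end{equation}
Let $\Omega'$ be a component of $\Omega$. If $\nu(\Omega')\leq a$, we take $\Omega'$ as one of the $F_i$, with $b_i=\nu(\Omega')$. Otherwise let $h:\Omega'\to\C$ be holomorphic and at most $n$-to-one. Apply Theorem \ref{annuli} to $h_*\nu$ with $k=\lfloor\nu(\Omega')/a\rfloor\geq\nu(\Omega')/2a$, and take $F_i=h^{-1}(2A_i)$ and $b_i=ca/2$. There is a function on $\C$ that equals $1$ on $A_i$, vanishes outside $2A_i$, and has energy at most $6\pi$. Applying \eqref{energy} to its pullback, we find that the integral in \eqref{pieces} is at least
\[\nu(h^{-1}A_i)-6\pi nt\geq ca-ca/2=b_i.\]
This proves \eqref{pieces}.

Discard the $F_i$ with $\omega_1(F_i)>8b_i/(c\eta)$. Their $b_i$ sum to at most $\frac{c\eta}8\omega_1(B)$. The remaining sets satisfy
\begin{equation}\label{stay}
\omega_1(F_i)\leq\frac{8a}{c\eta},\qquad\Pr(\xi_0,\xi_t\text{ lie in the same }F_i)\geq\frac{c\eta}8.
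\end{equation}

Suppose that $x\in F_i$ is $2R$-thick. By Lemma \ref{endpoint}, for $R$-bounded paths from $x$ the value $z_t$ is a function of $\xi_t$. The values of $z_t$ that arise from such paths ending in $F_i$ therefore fill a set of area at most $\omega_1(F_i)$. Together with (H1) and \eqref{stay} this gives
\[\frac{c\eta}8\leq C_0e^{-t/8}\,\frac{8a}{c\eta}+\Pr(\xi[0,t]\text{ is not $R$-bounded})+\Pr(\xi_0\text{ is not $2R$-thick}).\]
Since $a$ is linear in $t$, we can choose $t$ so that the first term is less than $c\eta/24$. We do the same for the second term by choosing $R$ (Lemma \ref{bounded}), and for the third by taking $p$ large (Theorem \ref{thick}). This is a contradiction.
\end{proof}

\subsection{Recurrence of crossings}
From now on $B\to B_1\to B_0$ and $S$ are as in Theorem \ref{main}. We add three points to $S$ and give $B_0\setminus S$ its complete hyperbolic metric. We shrink $U$ so that it is the preimage of an open subset of $B_0\setminus S$ over which $B\to B_0$ is unramified.

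Fix a point of $B_0\setminus S$ with injectivity radius at least $1/2$. Let $Q$ be the closed disk of radius $1/10$ around it, and $Q'$ the open disk of radius $1/5$. A \emph{crossing} is a time interval during which the projection of $\xi$ to $B_0$ travels from $Q$ to $\partial Q'$, or from $\partial Q'$ to $Q$. Let $c_t$ be the largest number of crossings in $[0,t]$ with disjoint interiors. It is finite by continuity.

We have no control on the size of $c_t$. The next lemma shows that whatever its size, it grows by any given factor within a bounded time.

\begin{lemma}\label{record}
For all $t_1,\eps,\delta>0$ and every integer $\kappa\geq1$ there is $t_2$ with the following property. If $m:U\to\Z_{\geq0}$ is measurable and $\Pr_x(c_{t_1}\geq m(x))\geq\eps$ for all $x$, then
\[\Pr\bigl(c_{t_2}<\kappa\,m(\xi_0)\bigr)<\delta.\]
\end{lemma}

\begin{proof}
Extend the stationary process to negative times, and put $m_k=m(\xi_{kt_1})$ for $k\in\Z$. For integers $J_0\leq J$, let $q(x)$ be the $\Pr_x$-probability that fewer than $J_0$ indices $1\leq k\leq J$ satisfy $m_k\geq m_0$.

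Call an index $l$ a \emph{peak} if fewer than $2J_0$ indices $k$ with $0<|k-l|\leq J$ satisfy $m_k\geq m_l$. Among $J+1$ consecutive indices there are at most $2J_0$ peaks, as one sees by considering the peak with the least value of $m_l$. By stationarity, $0$ is a peak with probability at most $2J_0/(J+1)$. Given $\xi_0$, the future and the reversed past are independent and have the same law. Therefore
\[\bigl(\Ex\,q(\xi_0)\bigr)^2\leq\Ex\bigl[q(\xi_0)^2\bigr]\leq\frac{2J_0}{J+1}.\]

The successive indices $k\geq1$ with $m_k\geq m_0$ are stopping times. At each of them, conditionally on the past, the interval $[kt_1,(k+1)t_1]$ contains at least $m_0$ crossings with probability at least $\eps$. So for $t_2=(J+1)t_1$ the probability in the lemma is at most
\[\sqrt{2J_0/(J+1)}+\mathrm{Prob}\bigl(\mathrm{Binomial}(J_0,\eps)<\kappa\bigr).\]
It remains to take $J_0$ large, and then $J$ large.
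\end{proof}

\subsection{Permuting the excursions}

\begin{prop}\label{exchange}
For all $n\geq1$ and $t_0,\eta>0$, and all sufficiently large $p$, we have $\Pr(c_{t_0}\geq1)<\eta$.
\end{prop}

\begin{proof}
Suppose not. Then $G=\{x\mid\Pr_x(c_{t_0}\geq1)\geq\eta/2\}$ has measure at least $\eta/2$. We view $z_t$ in the disk model, centered so that $z_0=0$.

\subsubsection*{Step 1: the constants}
Choose $r<1$ so that $|z_t|\leq r$ for all $t\leq t_0$ with probability at least $1-\eta/4$. Choose $\theta>0$ and $0<\eps\leq\eta/2$ with
\begin{equation}\label{choice}
4(n+1)5^{n+2}\eps+25(n+1)^2\Bigl(2\eps+\frac{4\theta}{1-r}\Bigr)<\frac\eta4.
\end{equation}
By (H2) there is $t_1\geq t_0$ such that, with probability at least $1-\eps$,
\begin{equation}\label{settled}
|z_t-z_{t_1}|\leq\theta\quad\text{for all }t_1\leq t\leq\infty.
\end{equation}
Let $m(x)$ be the largest integer with $\Pr_x(c_{t_1}\geq m(x))\geq\eps$. Then $m\geq1$ on $G$, and $\Pr_x(c_{t_1}>m(x))<\eps$ for every $x$. Take $t_2$ from Lemma \ref{record} with $\kappa=2n+5$ and $\delta=\eps\eta/8$, and take $R=R(t_2,\delta)$ from Lemma \ref{bounded}. The numbers $r,\theta,\eps,t_1,t_2,R$ depend only on $n,t_0,\eta$.

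For large $p$, the points that are not $2R$-thick have measure less than $\eta/8$. Two applications of Markov's inequality now give a $2R$-thick point $x\in G$ with
\[\Pr_x\bigl(c_{t_2}<(2n+5)m(x)\bigr)\leq\eps,\qquad\Pr_x(\xi[0,t_2]\text{ is not $R$-bounded})\leq\eps.\]
Fix this $x$, and put $m=m(x)$ and $N=(n+1)m$.

\subsubsection*{Step 2: good paths}
The motion $\xi$ started at $x$ is obtained by running Brownian motion on $B_0$, lifting it to $U$ and changing time. Times below always refer to the clock of $\xi$. Let $s_0$ be the first time the path in $B_0$ lies in $Q$. Let $s_k'$ be its first visit to $\partial Q'$ after $s_k$, and $s_{k+1}$ its first visit to $Q$ after $s_k'$. These times are finite almost surely, by recurrence. Since $x\in G$, the event
\[\Pi=\{|z_{s_0}|\leq r\}\]
has probability at least $\eta/4$.

Call a path stopped at $s_N'$ \emph{good} if its lift is $R$-bounded, $s_m>t_1$, and $|z_{s_N'}-z_{t_1}|\leq\theta$. There are at least $2m$ crossings by time $s_m$, so $c_{t_1}\leq m$ implies $s_m>t_1$. There are at most $2N+2<(2n+5)m$ crossings by time $s_N'$, so $c_{t_2}\geq(2n+5)m$ implies $s_N'<t_2$. By Step 1, the Brownian path is good with probability at least $1-4\eps$.

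\subsubsection*{Step 3: $n+1$ paths with the same endpoint in $B_1$}
Identify $Q'$ conformally with the unit disk, preserving the center. Then $Q$ lies in the disk of radius $2/3$, so the Poisson kernel from any point of $Q$ lies between $1/5$ and $5$.

A \emph{block} is a Brownian path in $B_0$ started at a uniformly distributed point of $\partial Q'$ and stopped at its $m$-th visit to $Q$, where successive visits are separated by visits to $\partial Q'$. A \emph{link} is a Brownian path started at a given point of $Q$, stopped on reaching $\partial Q'$, and conditioned on its endpoint.

Choose independently a Brownian path $\beta$ from the image of $x$ stopped at $s_0$, blocks $a_0,\dots,a_n$, and a uniform point $y\in\partial Q'$. For $0\leq i\leq n$, form a path $W_i$ by joining
\[\beta,\quad a_i,\quad a_{i+1},\quad\dots,\quad a_{i+n},\quad y\qquad(\text{indices modulo }n+1)\]
with $n+2$ links, all links being conditionally independent. By the strong Markov property, the law of Brownian motion stopped at $s_N'$ has a density with respect to the law of $W_i$, and this density is a product of $n+2$ Poisson kernels. Hence
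\begin{equation}\label{bad}
\mathrm{Prob}(W_i\text{ is not good})\leq4\cdot5^{n+2}\eps.
\end{equation}

The closure of $Q'$ is simply connected and disjoint from $S$. Up to homotopy in $B_0\setminus S$, the paths $W_i$ therefore differ only in the order in which they traverse $n+1$ loops based at the center of $Q'$. Since $B_1\to B_0$ is abelian, their lifts to $B_1$ from the image of $x$ end at a single point. That point has at most $n$ preimages in $B$. So for some $i\neq j$, the lifts of $W_i$ and $W_j$ from $x$ have the same endpoint in $U$.

Write $z^i_t$ for the period point along $W_i$. If $W_i$ and $W_j$ are good, Lemma \ref{endpoint} shows that $z^i$ and $z^j$ have the same final value. Consequently, \emph{if all the $W_i$ are good, then $|z^i_{t_1}-z^j_{t_1}|\leq2\theta$ for some $i\neq j$.}

\subsubsection*{Step 4: the directions differ}
Fix $i\neq j$. Given $\beta$, the portions of $W_i$ and $W_j$ up to their times $s_m$ are independent, as they use different blocks and different links. The conditional law of each is at most $5$ times the Brownian law. For good paths these portions determine $z^i_{t_1}$ and $z^j_{t_1}$. Thus
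\[\mathrm{Prob}\bigl(\Pi,\ W_i,W_j\text{ good},\ |z^i_{t_1}-z^j_{t_1}|\leq2\theta\bigr)\leq25\,\mathrm{Prob}\bigl(\Pi,\ |z_{t_1}-z'_{t_1}|\leq2\theta\bigr),\]
where $z,z'$ are hyperbolic Brownian motions that agree until $s_0$ and continue independently. Outside an event of probability $2\eps$ both satisfy \eqref{settled}, and then $|z_{t_1}-z'_{t_1}|\leq2\theta$ forces $|z_\infty-z'_\infty|\leq4\theta$. Given a path $\beta$ in $\Pi$, the points $z_\infty,z'_\infty$ are independent, with densities at most $2/(1-r)$ with respect to normalized arc length. The right side is therefore at most $25(2\eps+4\theta/(1-r))$.

Sum over the pairs $i\neq j$ and add the bounds \eqref{bad}. By Step 3, the probability of $\Pi$ is at most the left side of \eqref{choice}. This contradicts Step 2.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mathcal E_1$ and $\mathcal E_2$ are not isogenous. After reordering they form a congruent pair. We keep the conventions of Section \ref{crossing}, so the hyperbolic surface $B_0\setminus S$ has area at most $2\pi(2n+1)$.

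By the thick--thin decomposition \cite[Chapter 4]{buser}, the set where the injectivity radius is less than $1/2$ is a disjoint union of $O(n)$ annuli and punctured disks $V_l$. Choose a maximal $\frac1{10}$-separated subset of its complement. It has $O(n)$ points, by the area bound. Around each we have disks $Q_l\subset Q_l'$ as above, and the $Q_l$ cover the complement of $\bigcup V_l$. Any path in $B_0\setminus S$ must then do one of the following:
\begin{enumerate}
\item stay in some $V_l$;
\item stay in some $Q_l'$;
\item make a crossing between $Q_l$ and $\partial Q_l'$ for some $l$.
\end{enumerate}
Let $N_0=N_0(n)$ bound the total number of these events, and put $\eta=1/N_0$.

The cover $B_1\to B_0$ is unramified over $V_l$ and $Q_l'$. Each component of the preimage of one of these sets in $B_1$ is thus a disk, an annulus or a punctured disk, and so embeds in $\C$. As $B\to B_1$ has degree at most $n$, the preimage in $U$ is $n$-planar.

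Let $t$ be given by Proposition \ref{planar}, and consider the projection of $\xi[0,t]$ to $B_0$. When $p$ is large in terms of $n$, each event of type (1) or (2) has probability less than $\eta$. By Proposition \ref{exchange} with $t_0=t$, so does each event of type (3). The probabilities sum to less than $1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $L=K_S^{\ab}(\alpha)$. Two elliptic curves over $L$ and an isomorphism of their $p$-torsion are defined over $K_1(\alpha)$, for some finite subextension $K_1$ of $K_S^{\ab}/K$ with $[K_1(\alpha):K_1]\leq n$. These data descend to the algebraic closure of a finitely generated subfield of $k$, which we embed in $\C$. An extension of algebraically closed constant fields does not change the group of homomorphisms between the two curves. Theorem \ref{main} now applies.
\end{proof}

Here is a concrete class of curves covered by the theorem.

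\begin{cor}
For every $d$ there is $M$ with the following property. Let $F\in\C[x,y]$ be nonconstant of degree at most $d$, let $a,b\geq1$, and let $B$ be an irreducible component of the curve $F(x^a,y^b)=0$. For every prime $p>M$, non-isotrivial elliptic curves over $\C(B)$ with isomorphic $p$-torsion are isogenous.
\end{cor}

\begin{proof}
If $B$ is a coordinate axis, it is rational. Otherwise its image under $(x^a,y^b)$ is a plane curve of degree at most $d$, and $\C(B)$ is obtained from the function field of that curve by adjoining roots of the two coordinates. This extension is abelian and is ramified at no more than $3d$ places.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{main} fails for arbitrary Galois covers, even with three branch points. Take elliptic curves over $\mathbb P^1\setminus\{0,1728,\infty\}$ with $j$-invariants $t$ and $1728-t$. They are not geometrically isogenous, because the diagonal is the only modular curve of bidegree $(1,1)$. For every $p$, both $p$-torsion local systems become trivial on a finite Galois cover unramified outside these three points.
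\end{remark}

\end{document}
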